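\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{When Private Payoffs Make Every Equilibrium Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider exponential bandit games in which actions are public and outcomes are private. With two players, high stakes and frequent actions, \emph{every} reasonable sequential equilibrium, pure or mixed, is approximately first-best, both in payoffs and in the amount of experimentation. With public outcomes, no equilibrium is. At any stakes, over-experimentation vanishes with the period length. With more players, under a mild condition on patience, high stakes and frequent actions make the worst equilibrium under private outcomes better than the best one under public outcomes. The results follow from a lower bound on what a player can secure by acting as if he had been successful until it is efficient to stop.
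\end{abstract}

\section{Introduction}

Agents who face the same uncertain opportunity learn from one another. A firm that tries a new process, or a physician who tries a new treatment, pays for information that also serves others. Since Bolton and Harris (1999) and Keller et al.\ (2005), such situations have been modeled as bandit games, and the main lesson has been that players free-ride. In discrete time, with exponential bandits and public outcomes, a group abandons the risky arm at the same belief as a single agent, whichever equilibrium is played (Heidhues et al., 2015).

Often, agents see what others do but not what they obtain. Choices then act as signals, and much less is known, see H\"orner and Skrzypacz (2017). Renault, Solan and Vieille (2025), henceforth RSV, study this case with two players. They focus on \emph{reasonable} sequential equilibria, in which a player who pulls the safe arm is believed to have failed. They prove that in a \emph{pure} equilibrium of this kind, the number of experiments lies essentially between the social optimum and twice the social optimum. This does not say whether privacy makes the players better off. Nor does it cover short periods, for which no pure reasonable equilibrium exists (Remark~\ref{rem:pure}).

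The present paper determines both welfare and the amount of experimentation, for all reasonable equilibria at once, when the stakes are high. The \emph{stakes} $K$ are the ratio of the expected gain to the expected loss from one experiment, under the prior. They are high if the prior is optimistic or if, at any given prior, the prize is large relative to the cost. Let $\Delta$ be the length of a period. There are three results.
\begin{itemize}
\item With two players, each player obtains in every reasonable equilibrium a share $1-O(K^{-1/2}+\Delta K^{1/2})$ of the first-best gain from learning. With public outcomes, the average share stays bounded away from one.
\item With two players, over-experimentation disappears as $\Delta\to0$, whatever the stakes. If $\Delta=K^{-\kappa}$ and $K\to\infty$, the ratio of the equilibrium number of experiments to the optimal one tends to $\max\{1,2-2\kappa\}$. The period length thus determines where equilibria fall within the range found by RSV.
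\item With more players, high stakes and short periods, every player secures an explicit share of the first-best gain, which tends to one as the group grows. Unless players are very impatient, it exceeds the average share in the best public equilibrium.
\end{itemize}

We do not construct equilibria. Instead, we bound what a player obtains by experimenting without interruption until the efficient stopping point, and then pulling the safe arm. While he experiments, his failures remain hidden. The other player therefore sees only half of the bad news, and with high stakes he remains so optimistic that no threat or promise can keep him on the safe arm for long. When the first player finally stops, the other has nothing to gain from hiding his own failures, and discloses them at once. Each player can thus impose nearly the planner's policy on his own, and feasibility leaves room for no other outcome.

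\medskip
Section~\ref{sec:lit} reviews earlier work. Apart from RSV, the closest paper is Heidhues et al.\ (2015). For optimistic priors, they construct \emph{one} efficient equilibrium, using cheap talk and beliefs that are not reasonable. The observation that undisclosed failures keep players optimistic is central to their construction. We have no communication, and our conclusion concerns \emph{every} reasonable equilibrium.

Section~\ref{sec:model} describes the game, and Section~\ref{sec:public} the benchmarks. Section~\ref{sec:private} presents the solution concept. Section~\ref{sec:effects} isolates the two effects behind the results, which are stated in Section~\ref{sec:main}. Proofs that are not given in the text are in the Appendix.

\section{Model}\label{sec:model}

There are $n\ge2$ players, a safe arm $S$ with payoff zero, and a risky arm $R$ of unknown type $\theta\in\{G,B\}$, with $p_0:=\prob(\theta=G)\in(0,1)$. A pull of $R$, or \emph{experiment}, costs $c>0$. It always fails if $\theta=B$. If $\theta=G$, it succeeds with probability $\lambda$, independently across pulls, and a success brings a prize. We write $g>0$ for the expected net payoff of an experiment when $\theta=G$.

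In each period $t=0,1,\dots$, players $1,\dots,n$ choose an arm, in this order. Choices are public and outcomes are private. Player $i$'s payoff $\gamma^i$ is the expected normalized discounted sum of his rewards, with discount factor $\delta$. For $n=2$, this is the game of RSV.

We fix a discount rate $r>0$ and a success rate $\mu>0$, and let the period length $\Delta\in(0,1]$ vary:
\[
\delta=e^{-r\Delta},\qquad \eta:=1-\delta,\qquad x:=1-\lambda=e^{-\mu\Delta},\qquad \rho:=r/\mu .
\]
The letter $C$ denotes positive constants that depend only on $(r,\mu,n)$. The \emph{stakes} and the \emph{gain} of player $i$ are
\[
K:=\frac{p_0g}{(1-p_0)c},\qquad v^i:=\frac{\gamma^i-\bigl(p_0g-(1-p_0)c\bigr)}{(1-p_0)c}.
\]
The gain is what learning adds to the payoff from always choosing $R$. We compare gains rather than payoffs because, for large $K$, even always choosing $R$ yields nearly all of the first-best payoff.

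Let $\prob_\theta$ and $\E_\theta$ denote probability and expectation given $\theta$. Set $a^i_t=1$ if $i$ experiments in period $t$, and $a^i_t=0$ otherwise. Then
\begin{equation}\label{eq:gain}
v^i=\sum_{t\ge0}\eta\delta^t\bigl(\prob_B(a^i_t=0)-K\,\prob_G(a^i_t=0)\bigr).
\end{equation}

A \emph{history} $h$ is a finite sequence of choices. It \emph{opens a period} if its length is a multiple of $n$. Let $n_{\mathrm e}(h)$ be the number of experiments along $h$, and $N_{\mathrm e}$ their number along the entire play. We set
\[
L(h):=Kx^{n_{\mathrm e}(h)},\qquad L_\infty:=Kx^{N_{\mathrm e}}.
\]
Thus $L(h)$ is the level of the stakes for an observer who knows that all experiments along $h$ failed.

\section{The case of public payoffs}\label{sec:public}

\subsection{The social optimum}

Suppose that outcomes are public and that, absent a success, all players experiment until $L$ has fallen to $\ell$. Up to rounding, each player's gain is
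\[
V(\ell):=(1-\ell)\,(\ell/K)^{\rho/n}.
\]
Set $\ell_k:=\rho/(\rho+k)$. The function $V$ increases up to $\ell_n$ and decreases afterwards. Hence $\ell_n$ is the planner's cut-off, while $\ell_1$ is the cut-off of a single agent. For $K\ge\ell_n$ we set
\[
V^{**}:=V(\ell_n),\qquad N^{**}:=\frac{\ln(K/\ell_n)}{\mu\Delta},\qquad s_k:=\frac{V(\ell_k)}{V^{**}} .
\]
The share $s_k$ does not depend on $K$. By the next lemma, $V^{**}$ is the first-best gain up to a factor $1+O(\Delta)$.

\begin{lemma}\label{lem:feas}
Let $K\ge\ell_n$. For every strategy profile, whether outcomes are public or private,
\[
\frac1n\sum_iv^i\le\E_B\bigl[V(\max\{L_\infty,\ell_n\})^+\bigr]+C\Delta V^{**}.
\]
\end{lemma}

\subsection{Equilibrium}

The following bound rests on the last-experiment argument of Heidhues et al.\ (2015), which is also used by RSV.

\begin{proposition}[Public payoffs]\label{prop:public}
Let $K\ge1$. In every Nash equilibrium with public outcomes, $L_\infty\ge x\ell_1$ $\prob_B$-a.s., and $\frac1n\sum_iv^i\le(s_1+C\Delta)V^{**}$.
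\end{proposition}

Since $s_1<1$, neither high stakes nor short periods remove the inefficiency.

\section{The private case: beliefs and regrets}\label{sec:private}

\subsection{Reasonable sequential equilibria}

A successful player always chooses $R$. A strategy profile is therefore a map $\sigma$, where $\sigma(h)$ is the probability that the player active at $h$ chooses $R$ if he has had no success.

Let $z_j(h)\in[0,\infty]$ be the odds, given $\theta=G$, that $j$ has been successful. Initially $z_j=0$. These odds change only when $j$ is active, and then
\begin{equation}\label{eq:z}
z_j(hS)=0,\qquad 1+z_j(hR)=\frac{1+z_j(h)/\sigma(h)}{x},
\end{equation}
where $0/0=0$ and $z/0=\infty$ for $z>0$. Consider an unsuccessful player $i$. If $z_j(h)=\infty$ for some $j\ne i$, he is certain that $\theta=G$. Otherwise, the odds against $\theta=B$ that he assigns to the event ``$\theta=G$, and the set of successful players is $J$'' are
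\begin{equation}\label{eq:odds}
\frac cg\,L(h)\prod_{j\in J}z_j(h),\qquad J\subseteq\{1,\dots,n\}\setminus\{i\}.
\end{equation}

\begin{definition}
A profile $\sigma$ is a \emph{reasonable sequential equilibrium} (SE) if it is sequentially rational given these beliefs.
\end{definition}

These beliefs are the limit of Bayesian beliefs when only unsuccessful players tremble. For $n=2$, they are the unique reasonable beliefs of RSV (Lemma 1), so the concept is theirs. Reasonable SEs are the sequential equilibria of the game in which successful players cannot choose $S$, and therefore exist (Fudenberg and Levine, 1983; RSV, Proposition 3).

\begin{remark}\label{rem:pure}
Let $n=2$ and $K>\ell_2$. If $\Delta$ is small, no reasonable SE is pure. Indeed, RSV (Proposition 5) rule out pure reasonable SEs for an interval of stakes that converges to $(\ell_2,\ell_1)$ as $\Delta\to0$. The game that follows $(RS)^kSS$ is a copy of the original game with stakes $Kx^k$, and these stakes lie in that interval for some $k$.
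\end{remark}

\subsection{Regrets}

From now on, $\sigma$ is an arbitrary reasonable SE. The stakes as perceived by an unsuccessful player $i$, and by an outside observer, are
\[
X_i(h):=L(h)\prod_{j\ne i}\bigl(1+z_j(h)\bigr),\qquad Y(h):=L(h)\prod_{j}\bigl(1+z_j(h)\bigr).
\]
Note that $L\le X_i\le Y$. Under $\sigma$, player $i$ chooses $R$ if he was successful or if $X_i=\infty$. All deviations considered below do the same.

Let $X_i(h)<\infty$. The \emph{regret} of a continuation strategy of an unsuccessful player $i$ at $h$ is his expected loss relative to knowing $\theta$, discounted to the period of his next move, and divided by $c$ times the probability he assigns to $B$. Let $W_i(h)$ be the regret of his equilibrium strategy. By sequential rationality, no deviation has a lower regret. Moreover, $v^i=1-W_i(\emptyset)$.

The next lemma allows us to compute in state $B$ alone, where $R$ costs $1$ and $S$ costs $X_i$.

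\begin{lemma}\label{lem:regret}
Let $X_i(h)<\infty$. Suppose that after $h$, player $i$ uses some strategy and the others follow $\sigma$.
\begin{enumerate}
\item[(i)] His regret is $\E_B\bigl[\sum_{s\ge0}\eta\delta^s\bigl(a_s+(1-a_s)X_{i,s}\bigr)\bigr]$, where $a_0,a_1,\dots$ are his successive choices and $X_{i,s}$ is the value of $X_i$ when he chooses $a_s$.
\item[(ii)] If a player $j$ with $z_j<\infty$ moves according to $\sigma$, the $\prob_B$-expectation of $L(1+z_j)$ does not increase. Hence $x^{-n^i}X_i$ is a $\prob_B$-supermartingale, where $n^i$ counts $i$'s experiments. So is $Y$, if $Y(h)<\infty$ and $i$ also follows $\sigma$.
\item[(iii)] $W_i(h)\le\min\{1,X_i(h)\}$. If $i$ is active at $h$, then $\sigma(h)=0$ when $X_i(h)<\eta$, and $\sigma(h)=1$ when $X_i(h)>1/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P$ be $i$'s belief at $h$ over states and continuation plays, and let him be active at a later history $h'$. Choosing $R$ loses $c$ if $\theta=B$, and choosing $S$ loses $g$ if $\theta=G$. He chooses $S$ only if he is unsuccessful and $X_i(h')<\infty$. In that case, Bayes' rule gives $gP(h',G,i\text{ unsuccessful})=X_i(h')\,cP(h',B)$. Sum over $h'$ and divide by $cP(B)$.

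(ii) Let $\alpha$ be the probability that $j$ chooses $R$. By \eqref{eq:z}, the expectation is $\alpha L(1+z_j/\alpha)+(1-\alpha)L=L(1+z_j)$ if $\alpha>0$, and $L$ if $\alpha=0$. Player $i$'s own moves leave $x^{-n^i}X_i$ unchanged.

(iii) Always choosing $R$ has regret $1$. Choosing $S$ as long as $X_i<\infty$ has regret at most $X_i(h)$, by (i) and (ii). Finally, starting with $R$ costs at least $\eta$, and starting with $S$ costs at least $\eta X_i(h)$.
\end{proof}

\section{Encouragement and disclosure}\label{sec:effects}

Throughout, $m:=(n-1)^2+1$. Note that $m\ge n$, with equality when $n=2$.

\subsection{Encouragement}

Suppose that player $i$ experiments in every period. Another player $j$ might stay on the safe arm, because he expects $i$ to stop at any moment and a reward to follow. This is how deviators are punished when outcomes are public. With private outcomes, $j$ must allow for the possibility that $i$ was successful, in which case $i$ will never stop. When the stakes are high, waiting is too costly in that event.

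\begin{proposition}\label{prop:enc}
Let $K\ge1$, $\ell\in[\ell_m/2,1)$, and $T:=\min\{t:Kx^{nt}<\ell\}$. Suppose that player $i$ always chooses $R$ and the others follow $\sigma$. Let $I$ be the total number of choices of $S$ in periods $0,\dots,T-1$. Then
\[
\Delta\,\E_B[I]\le C\bigl(\Delta+K^{-1/n}\bigr).
\]
\end{proposition}

\subsection{Disclosure}

To profit from these experiments, player $i$ must learn their outcomes when he stops. Assume first that $n=2$, and set $\bar L:=\eta/(1-\delta x^2)$. Then $\bar L<1$ and $\ell_2\le\bar L\le\ell_2+C\Delta$. If both players experiment $\tau\le\infty$ times and then pool their information, the regret is
\begin{equation}\label{eq:Phi}
\Phi(L,\tau):=1-\delta^\tau+\delta^\tau x^{2\tau}L
=L+\eta\sum_{s<\tau}\delta^s\Bigl(1-x^{2s}\frac{L}{\bar L}\Bigr).
\end{equation}
The next result is a special case of RSV (Theorem 2). We give a short proof.

\begin{proposition}\label{prop:two}
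Let $n=2$, let $i$ be active at $h$, and let $j$ be the other player. If $z_j(h)=0$ and $L(h)<\bar L$, then $\sigma(h)=0$. Thus, once $L<\bar L$, a single choice of $S$ ends all experimentation in state $B$.
\end{proposition}

\begin{proof}
Write $L=L(h)=X_i(h)$. We use backward induction on $n_{\mathrm e}(h)$. If $L<\eta$, Lemma~\ref{lem:regret}(iii) applies. Suppose that the claim holds at all histories with more experiments than $h$. Let $i$ choose $R$ at $h$ and then follow $\sigma$, and let $\tau\ge1$ be the number of his experiments before he first chooses $S$. By then $j$ has experimented at most $\tau$ times, and by induction nobody experiments afterwards. The regret is thus at least $\E_B[\Phi(L,\tau)]>L\ge W_i(h)$. Hence $R$ is not optimal at $h$.
\end{proof}

When $n\ge3$, several players still hold private information after $i$ stops, and each of them may wait for another to disclose first. We show that the wait is short below the cut-off $\ell_m$.

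\begin{proposition}\label{prop:many}
Fix $\ell<\ell_m$, $\xi>0$ and $M<\infty$. If $\Delta$ is small enough, then in every reasonable SE, $W_i(h)\le L(h)+\xi$ for every player $i$ and every $h$ that opens a period and satisfies $L(h)\le\ell$ and $Y(h)\le M$.
\end{proposition}

\section{Main results}\label{sec:main}

\subsection{Statements}

We measure the excess amount of experimentation by
\[
D:=\mu\Delta\,(N_{\mathrm e}-N^{**})=\ln(\ell_n/L_\infty).
\]
Its unit is the mean time that a good arm takes to produce a success. With public outcomes, Proposition~\ref{prop:public} gives $D\le\mu\Delta-\ln(\ell_1/\ell_n)$, however high the stakes.

\begin{theorem}[Efficiency]\label{th:eff}
Let $n=2$, $K\ge1$, and $\ep:=K^{-1/2}+\Delta K^{1/2}$. In every reasonable SE,
\[
\Bigl|\frac{v^i}{V^{**}}-1\Bigr|\le C\ep\quad(i=1,2),\qquad\text{and}\qquad \E_B[D^2]\le C\ep .
\]
\end{theorem}

Thus, as $K\to\infty$ and $\Delta^2K\to0$, all equilibria have the same limit outcome, which is the first-best.

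The restriction on beliefs cannot simply be dropped in favor of Nash equilibrium. RSV exhibit a Nash equilibrium in which each player experiments as long as a single agent would. There, $v^i/V^{**}=O(K^{-\rho/2})$.

The next theorem describes the role of the period length. Its first part does not require high stakes.

\begin{theorem}[Over-experimentation]\label{th:over}
Let $n=2$. In every reasonable SE, the following holds.
\begin{enumerate}
\item[(i)] If $K<\ell_2$, nobody experiments. If $K\ge\ell_2$, then $\E_B[(D^+)^2]\le C\Delta\sqrt K$.
\item[(ii)] If $K\ge1$, then $\E_B\bigl|D-\ln^+(\Delta^2K)\bigr|\le C$ and $v^i/V^{**}\le C(\Delta^2K)^{-\rho/2}$.
\end{enumerate}
\end{theorem}

For high stakes there is therefore a threshold at $\Delta\approx K^{-1/2}$. With much shorter periods, all equilibria capture nearly the entire gain from learning. With much longer periods, they all lose nearly all of it. If $\Delta=K^{-\kappa}$ with $\kappa\ge0$ and $K\to\infty$, part (ii) implies that $N_{\mathrm e}/N^{**}\to\max\{1,2-2\kappa\}$ in $\prob_B$-probability, uniformly over equilibria.

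\begin{theorem}[Any number of players]\label{th:many}
Let $n\ge2$ and $K\ge1$, and let $\underline v(\Delta)$ be the infimum of $v^i$ over all players and all reasonable SEs. Then
\[
\liminf_{\Delta\to0}\frac{\underline v(\Delta)}{V^{**}}\ge s_m-CK^{-1/n}.
\]
Moreover, $s_m\ge(n/m)^{\rho/n}$, and $s_m>s_1$ if $n=2$ or $r\le n\mu$.
\end{theorem}

As $n\to\infty$, $s_m\to1$ while $s_1\to\mu/(r+\mu)$. For $r=\mu$ and $n=10$, one has $s_m\simeq0.89$ and $s_1\simeq0.65$. Together with Proposition~\ref{prop:public}, Theorem~\ref{th:many} ranks the two information structures without selecting among equilibria.

\begin{corollary}
Assume that $n=2$ or $r\le n\mu$. For every large enough $K$, the following holds when $\Delta$ is small. Each player's payoff in each reasonable SE with private outcomes exceeds the average payoff in each Nash equilibrium with public outcomes.
\end{corollary}

Two questions are left open. We do not characterize equilibrium payoffs at moderate stakes. For $n\ge3$, we do not know whether $s_m$ can be replaced by $1$.

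\subsection{Proof sketches}

\noindent\textbf{Theorems~\ref{th:eff} and~\ref{th:many}.} Player $i$ experiments until $L$ falls below a target $\ell$, and then chooses $S$. He has made about one $n$-th of the experiments, so the stakes perceived by the others are still of order at least $K^{1/n}$. By Proposition~\ref{prop:enc}, the target is reached almost as fast as under the planner's policy. By Proposition~\ref{prop:two} or~\ref{prop:many}, he then learns the others' outcomes at a negligible cost. His gain is thus close to $V(\ell)$. For $n=2$ the target can be essentially the planner's cut-off, and Lemma~\ref{lem:feas} gives the matching upper bound.

\medskip
\noindent\textbf{Theorem~\ref{th:over}.} Below $\bar L$, the players are in a war of attrition. Whoever stops first ends all experimentation, but pays $\eta X_i$, which is of order $\Delta\sqrt K$. Continuing for a short time $t$ costs an amount of order $t^2$. If $\Delta\sqrt K$ is small, the war is short. If it is large, the players must wait until their own failures have brought $X_i$ down to order $1/\Delta$.

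\section{Related literature}\label{sec:lit}

For public outcomes, H\"orner et al.\ (2022) characterize the best and worst equilibrium payoffs in the frequent-action limit. With conclusive news the best equilibrium is inefficient, and the worst one yields the payoff of an isolated agent. Theorem~\ref{th:eff} shows that, with high stakes, hiding outcomes raises both to the first-best.

With private outcomes, Rosenberg et al.\ (2007) and Murto and V\"alim\"aki (2011) study games in which leaving the risky arm is irreversible. Br\^anzei and Peres (2021) allow reversible choices, and show for a range of parameters that players do strictly better than in isolation. Bonatti and H\"orner (2011) treat the opposite case, with hidden effort and public outcomes. The idea that continued effort conveys good news, and so encourages the other player, is due to RSV in the present game. It also appears in Dong (2018), where outcomes are public and one player is initially better informed.

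Our method of proof, which bounds equilibrium payoffs by the payoff from imitating another type, comes from the reputation literature (Fudenberg and Levine, 1989). Between equally patient players, such imitation need not select efficient outcomes, even when interests coincide (Cripps and Thomas, 1997). Here the imitated type is not an added commitment type. He is a successful player, and his presence tells the opponent that the risky arm is good.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Bolton, P., and C. Harris (1999). Strategic experimentation. \emph{Econometrica} 67, 349--374.

Bonatti, A., and J. H\"orner (2011). Collaborating. \emph{American Economic Review} 101, 632--663.

Br\^anzei, S., and Y. Peres (2021). Multiplayer bandit learning, from competition to cooperation. \emph{Conference on Learning Theory}. arXiv:1908.01135.

Cripps, M., and J. Thomas (1997). Reputation and perfection in repeated common interest games. \emph{Games and Economic Behavior} 18, 141--158.

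Dong, M. (2018). Strategic experimentation with asymmetric information. Working paper.

Fudenberg, D., and D. Levine (1983). Subgame-perfect equilibria of finite- and infinite-horizon games. \emph{Journal of Economic Theory} 31, 251--268.

Fudenberg, D., and D. Levine (1989). Reputation and equilibrium selection in games with a patient player. \emph{Econometrica} 57, 759--778.

Heidhues, P., S. Rady, and P. Strack (2015). Strategic experimentation with private payoffs. \emph{Journal of Economic Theory} 159, 531--551.

H\"orner, J., N. Klein, and S. Rady (2022). Overcoming free-riding in bandit games. \emph{Review of Economic Studies} 89, 1948--1992.

H\"orner, J., and A. Skrzypacz (2017). Learning, experimentation and information design. In \emph{Advances in Economics and Econometrics: Eleventh World Congress}. Cambridge University Press.

Keller, G., S. Rady, and M. Cripps (2005). Strategic experimentation with exponential bandits. \emph{Econometrica} 73, 39--68.

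Murto, P., and J. V\"alim\"aki (2011). Learning and information aggregation in an exit game. \emph{Review of Economic Studies} 78, 1426--1461.

Renault, J., E. Solan, and N. Vieille (2025). Strategic experimentation with private payoffs. arXiv:2512.06180.

Rosenberg, D., E. Solan, and N. Vieille (2007). Social learning in one-arm bandit problems. \emph{Econometrica} 75, 1591--1611.
\par}

\appendix

\section{Proofs for Section~\ref{sec:public}}

\begin{proof}[Proof of Lemma~\ref{lem:feas}]
One has $\prob_G(h,\text{no success})=x^{n_{\mathrm e}(h)}\prob_B(h)$. Number the moves $k=0,1,\dots$, and let $L_{(k)}$ be the value of $L$ at move $k$. By \eqref{eq:gain},
\[
\frac1n\sum_iv^i\le\E_B\Bigl[\sum_{k:\text{ move $k$ is }S}\frac\eta n\,\delta^{\lfloor k/n\rfloor}\bigl(1-L_{(k)}\bigr)\Bigr].
\]
Let $\beta:=\delta^{1/n}$. The ratio of $\frac\eta n\delta^{\lfloor k/n\rfloor}$ to $(1-\beta)\beta^k$ lies in $[\delta,\delta^{-1}]$. If move $k$ is preceded by $s$ choices of $S$, then $\beta^k=\beta^s(L_{(k)}/K)^{\rho/n}$. The corresponding term is therefore at most $(1-\beta)\beta^sF(L_{(k)})$, where
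\[
F(L):=(L/K)^{\rho/n}(\delta^{-1}-\delta L).
\]
Now $F(L)\le0$ for $L\ge\delta^{-2}$, and $F(L)\le V(L)+C\Delta V^{**}$ otherwise. The weights $(1-\beta)\beta^s$ sum to at most one, and $L_{(k)}\ge L_\infty$. The result follows, since $V$ is single-peaked at $\ell_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:public}]
We measure regrets as in Section~\ref{sec:private}. At an on-path history without success, choosing $S$ until a success is observed has regret at most $L$, while choosing $R$ has regret at least $\eta$. Hence nobody experiments once $L<\eta$, and $N_{\mathrm e}$ is $\prob_B$-a.s.\ bounded.

If nobody ever experiments, then $L_\infty=K\ge1$. Otherwise, take an on-path history at which the active player experiments with positive probability and thereby brings $N_{\mathrm e}$ to its largest possible value. His regret is at least $\eta+\delta xL$. Thus $L\ge\eta/(1-\delta x)\ge\ell_1$, and $L_\infty\ge x\ell_1$ a.s. The bound on gains follows from Lemma~\ref{lem:feas}.
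\end{proof}

\section{Proof of Proposition~\ref{prop:enc}}

Let $\prob'$ be the law of the play when $\theta=B$, player $i$ always chooses $R$, and the others follow $\sigma$. Fix $j\ne i$, and set
\[
q_s:=\prob'(a^j_s=0),\qquad b:=\delta x^{n-1},\qquad Q_t:=\sum_{s\ge t}b^{s-t}q_s .
\]

\noindent\textbf{Step 1.} We prove that for every $t\ge1$,
\begin{equation}\label{eq:Q}
\eta Q_t\le\frac{1}{Kx^{(n-1)(t+1)}(1-x^t)} .
\end{equation}
Let $h$ open period $t$, with $\prob'(h)>0$. Then $z_k(h)<\infty$ for every $k\ne i$. If $z_i(h)=\infty$, then $z_i$ remains infinite under $\prob'$, and $j$ never chooses $S$ again.

Suppose that $z_i(h)<\infty$, and consider the event that $\theta=G$ and only $i$ has been successful along $h$. By \eqref{eq:odds}, this event has weight $L(h)z_i(h)$ in $j$'s regret. On this event $i$ chooses $R$ forever, and play unfolds as under $\prob'(\cdot\mid h)$ as long as the other players fail. They make at most $(n-1)(s-t+1)$ experiments in periods $t,\dots,s$. All other events contribute nonnegative amounts to the regret, so
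\[
1\ge W_j(h)\ge L(h)z_i(h)\sum_{s\ge t}\eta\,\delta^{s-t}x^{(n-1)(s-t+1)}\,\prob'(a^j_s=0\mid h).
\]
Moreover, $L(h)\ge Kx^{nt}$, and $z_i(h)\ge x^{-t}-1$ by \eqref{eq:z}. Averaging over $h$ gives \eqref{eq:Q}.

\medskip
\noindent\textbf{Step 2.} Let $t_0:=\lceil K^{-1/2}/\Delta\rceil$. The periods before $t_0$ contribute at most $\Delta+K^{-1/2}$ to $\Delta\sum_{s<T}q_s$, so we may assume that $t_0<T$.

Let $t_0\le t<T$. If $\Delta t\le1$, then $1-x^t\ge K^{-1/2}/C$, and \eqref{eq:Q} gives $\Delta Q_t\le CK^{-1/2}$. If $\Delta t>1$, it gives $\Delta Q_t\le CK^{-1}x^{-(n-1)t}$. Since $Kx^{n(T-1)}\ge\ell$, the latter is at most $CK^{-1/n}x^{T-1-t}$. In both cases,
\[
\Delta Q_t\le CK^{-1/n}\bigl(\mathbf 1_{\{\Delta t\le1\}}+x^{T-1-t}\bigr).
\]
Finally, $q_t=Q_t-bQ_{t+1}$ and $1-b\le C\Delta$. Hence
\[
\Delta\sum_{t=t_0}^{T-1}q_t\le\Delta Q_{t_0}+(1-b)\sum_{t=t_0+1}^{T-1}\Delta Q_t\le CK^{-1/n}.
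\]
Summing over $j\ne i$ completes the proof.\qed

\section{Proof of Proposition~\ref{prop:many}}

Since $\ell<\ell_m$, one has $r(1-\ell)>m\mu\ell$. Hence there is $\zeta>0$ such that, for all small $\Delta$,
\begin{equation}\label{eq:zeta}
\eta(1-\ell)-m\lambda\ell\ge\zeta\eta .
\end{equation}
In this section all histories open a period, and satisfy $L\le\ell$ and $Y<\infty$. Set $e_i:=W_i-L$. By Lemma~\ref{lem:regret}(iii), $|e_i|\le1$ and $e_i\le X_i-L$.

\subsection{An accounting inequality}

Let play follow $\sigma$ from $h=h_0$ on, and count periods from $h$. Let $h_t$ open period $t$, and set $L_t:=L(h_t)$. Let $A_t$ be the number of experiments in period $t$, and $A^J_t$ the number of those made by members of a set $J$.

Player $i$'s cost in period $t$ is $1$ or $X_i$, hence at least $L_{t+1}+(1-\ell)a^i_t$. Also, $L_t-L_{t+1}\le\lambda\ell A_t$. Lemma~\ref{lem:regret}(i) thus gives
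\[
e_i(h_t)\ge\E_B\bigl[\eta(1-\ell)a^i_t-\lambda\ell A_t+\delta e_i(h_{t+1})\mid h_t\bigr].
\]
For every set $J$ and every stopping time $\tau\le\infty$, it follows that
\begin{equation}\label{eq:acc}
\sum_{j\in J}e_j(h)\ge\E_B\Bigl[\sum_{t<\tau}\delta^t\bigl(\eta(1-\ell)A^J_t-|J|\lambda\ell A_t\bigr)+\delta^\tau\sum_{j\in J}e_j(h_\tau)\Bigr],
\end{equation}
where terms with the factor $\delta^\infty$ are zero. Taking all players and $\tau=\infty$, and using \eqref{eq:zeta} and $n\le m$, we obtain
\begin{equation}\label{eq:sum}
\sum_ie_i(h)\ge0 .
\end{equation}

\subsection{Induction on the number of informed players}

For a set $J$, let $Z_J:=L\prod_{j\notin J}(1+z_j)-L$. This quantity measures the undisclosed information held outside $J$. We prove the following statement for $k=0,\dots,n$.
\begin{quote}
$(\mathcal P_k)$ Consider any sequence of games, reasonable SEs, histories $h$ and sets $J$ of size $k$, along which $\Delta\to0$, $Y(h)$ is bounded, and $Z_J(h)\to0$. Then $\limsup e_i(h)\le0$ for every $i$.
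\end{quote}
The proposition is $(\mathcal P_n)$, because $Z_J=0$ when $J$ contains all players. Statement $(\mathcal P_0)$ holds since $e_i\le X_i-L\le Z_\emptyset$. Let $k\ge1$, assume $(\mathcal P_{k-1})$, and take a sequence as in $(\mathcal P_k)$.

\medskip
\noindent\textbf{Step 1: $\limsup e_j(h)\le0$ for $j\in J$.} Let $j$ choose $S$ in the current period and then follow $\sigma$. Let $h'$ open the next period. Then
\[
e_j(h)\le\eta Y(h)+\E_B[e_j(h')^+].
\]
Since $z_j(h')=0$, Lemma~\ref{lem:regret}(ii) gives $\E_B[Y(h')]\le Y(h)$. Since $L$ falls by at most $n\lambda$ in a period, it also gives $\E_B[Z_{J\setminus\{j\}}(h')]\le Z_J(h)+n\lambda\to0$. By Markov's inequality and $(\mathcal P_{k-1})$, $e_j(h')^+\to0$ in probability. The claim follows, as $e_j\le1$.

\medskip
\noindent\textbf{Step 2: all members of $J$ disclose quickly.} Let play follow $\sigma$. Let $J_t$ be the set of members of $J$ who chose $R$ in all of the periods $0,\dots,t-1$. Set
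\[
\tau:=\inf\{t:J_t=\emptyset\},\qquad \Theta:=\E_B\Bigl[\sum_{t<\tau}\delta^t\Bigr].
\]
We bound the two parts of \eqref{eq:acc}.

One has $A_t\le A^J_t+n-k$, and $A^J_t\ge1$ for $t<\tau-1$. Since $\eta(1-\ell)\ge k\lambda\ell$, the expectation of the first part is at least
\[
\bigl(\eta(1-\ell)-k(n-k+1)\lambda\ell\bigr)\Theta-\eta .
\]

For the second part, \eqref{eq:sum} gives $\sum_{j\in J}e_j(h_\tau)\ge-\sum_{i\notin J}\bigl(X_i(h_\tau)-L_\tau\bigr)$. Fix $i\notin J$, let $O_t$ be the set of players outside $J_t\cup\{i\}$, and set
\[
U_t:=L_t\prod_{j\in O_t}\bigl(1+z_j(h_t)\bigr)-L_t\ge0 .
\]
Then $U_0\le Z_J(h)$ and $U_\tau=X_i(h_\tau)-L_\tau$. Consider a period $t<\tau$, so that $|O_t|\le n-2$. A move by a player outside $O_t$ multiplies $U$ by $1$ or $x$. A move by a player in $O_t$ raises its conditional expectation by at most $\lambda\ell$, by Lemma~\ref{lem:regret}(ii). Players in $O_{t+1}\setminus O_t$ have $z_j(h_{t+1})=0$, so including them changes nothing. Hence $\E_B[U_{t+1}\mid h_t]\le U_t+(n-2)\lambda\ell$, and by Fatou's lemma
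\[
\E_B[\delta^\tau U_\tau]\le Z_J(h)+(n-2)\lambda\ell\,\Theta .
\]

Now $k(n-k+1)+(n-k)(n-2)=m-(k-1)(k-2)\le m$. By \eqref{eq:zeta} and \eqref{eq:acc},
\[
\sum_{j\in J}e_j(h)\ge\zeta\eta\,\Theta-\eta-nZ_J(h).
\]
Step 1 then implies that $\E_B[1-\delta^\tau]=\eta\Theta\to0$. That is, $\Delta\tau\to0$ in probability.

\medskip
\noindent\textbf{Step 3: conclusion.} The process $L_t\prod_{j\notin J_t}(1+z_j(h_t))$ is a supermartingale, by Lemma~\ref{lem:regret}(ii) and because players leave $J_t$ with $z_j=0$. It starts at $L(h)+Z_J(h)$ and equals $Y(h_\tau)$ at time $\tau$. Fix $\omega>0$ and set $u:=\lceil\omega/\Delta\rceil$. For any $i$, the expected cost in each period is at most $1+Y(h)$. We use $W_i(h_\tau)\le Y(h_\tau)$ if $\tau\le u$, and $W_i(h_u)\le1$ otherwise, to get
\[
W_i(h)\le\eta u\bigl(1+Y(h)\bigr)+L(h)+Z_J(h)+\prob_B(\tau>u).
\]
Thus $\limsup e_i(h)\le r\omega\,(1+\sup Y(h))$. As $\omega$ is arbitrary, $(\mathcal P_k)$ follows.\qed

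\section{Proof of Theorem~\ref{th:over}}

If $K<\ell_2\le\bar L$, nobody experiments, by Proposition~\ref{prop:two}. Let $K\ge\ell_2$, and set $H:=\lceil2/\Delta\rceil$.

\subsection{The war of attrition}

Let $h$ open a period, with $\prob_B(h)>0$ and $L=L(h)<\bar L$. Let $\tau_h$ be the number of consecutive periods, starting at $h$, in which both players choose $R$. By Proposition~\ref{prop:two}, at most $2\tau_h+1$ experiments follow $h$. Each player's equilibrium regret is therefore at least $\E_B[\Phi(L,\tau_h)\mid h]-\lambda L$.

If player $i$ instead chooses $S$ at his next move, experimentation ends. Hence $W_i(h)\le\eta X_i(h)+L$. By \eqref{eq:Phi},
\[
\E_B\Bigl[\sum_{s<\tau_h}\delta^s(1-x^{2s})\Bigm|h\Bigr]\le(1+\lambda/\eta)X_i(h),\qquad i=1,2 .
\]
For $s<H$, the summand is at least $\Delta s/C$. Also, $X_1X_2=LY$. With $\tau'_h:=\min\{\tau_h,H\}$, we obtain
\begin{equation}\label{eq:war}
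\E_B\bigl[\tau'_h(\tau'_h-1)\mid h\bigr]\le\frac C\Delta\sqrt{L(h)Y(h)} .
\end{equation}

\subsection{Proof of the first statement}

Let $h_0$ be the first history along the play that opens a period and satisfies $L<\bar L$. Set $\tau:=\tau_{h_0}$, and $\tau:=0$ if there is no such history. Since $L(h_0)\ge x^2\ell_2$,
\begin{equation}\label{eq:D}
D\le\mu\Delta(2\tau+3).
\end{equation}
By Lemma~\ref{lem:regret}(ii) and Jensen's inequality, the expectation of $\sqrt Y$ at any stopping time is at most $\sqrt K$. We apply \eqref{eq:war} at $h_0$, using $y^2\le2y(y-1)+1$. We also apply it at $h_0\cdot(RR)^u$, where $L\le x^{2u}$, using $H(H-1)\ge2/\Delta^2$. This yields
\begin{equation}\label{eq:tail}
\E_B\bigl[(\Delta\min\{\tau,H\})^2\bigr]\le C\Delta\sqrt K,\qquad
\prob_B(\tau\ge H+u)\le C\Delta\sqrt K\,x^u\quad(u\ge0).
\end{equation}
Since $\Delta^2\sum_uux^u\le C$, it follows that $\E_B[(\Delta\tau)^2]\le C\Delta\sqrt K$. With \eqref{eq:D}, this proves (i).

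\subsection{Proof of the second statement}

Let $u_0:=\lceil\ln^+(\Delta\sqrt K)/(\mu\Delta)\rceil$. By \eqref{eq:tail}, $\prob_B(\tau\ge H+u_0+u)\le Cx^u$, so that $\E_B[\Delta(\tau-H-u_0)^+]\le C$. By \eqref{eq:D},
\[
\E_B\bigl[(D-\ln^+(\Delta^2K))^+\bigr]\le C.
\]

We turn to the lower bound. First,
\begin{equation}\label{eq:low}
D\ge\ln\ell_2\qquad\prob_B\text{-a.s.}
\end{equation}
Otherwise, $\prob_B(h\cdot S^\infty)>0$ for some $h$ with $L(h)>1$. The conditional probability of $S^\infty$ after $h\cdot S^k$ then tends to one as $k\to\infty$. Hence $W_i(h\cdot S^k)>1$ for large $k$, contradicting Lemma~\ref{lem:regret}(iii).

Second, as long as nobody has chosen $S$, \eqref{eq:z} gives $X_i\ge Kx^t$ at $i$'s move in period $t$. By Lemma~\ref{lem:regret}(iii), both players thus choose $R$ in every period $t<t_1:=\ln(\eta K)/(\mu\Delta)$. Therefore
\[
D\ge2\ln(\eta K)-\ln(K/\ell_2)\ge\ln(\Delta^2K)-C.
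\]
Together with \eqref{eq:low}, this gives $D\ge\ln^+(\Delta^2K)-C$.

Finally, \eqref{eq:gain} gives $v^i\le\delta^{t_1}=(\eta K)^{-\rho}\le C(\Delta^2K)^{-\rho/2}V^{**}$.\qed

\section{Proofs of Theorems~\ref{th:eff} and~\ref{th:many}}

\subsection{The deviation}

Let $K$, $\ell$, $T$ and $I$ be as in Proposition~\ref{prop:enc}. Player $i$ chooses $R$ until the first period $\tau\ge T$ that opens with $L<\ell$. In that period he chooses $S$, and afterwards he follows $\sigma$. Let $X$ be the value of $X_i$ when he chooses $S$, and let $h'$ open period $\tau+1$.

Period $T$ opens with $L=Kx^{nT-I}$. Player $i$'s own experiments therefore ensure that $\tau\le T+I$, so that
\[
\delta^T(1-\eta I)\le\delta^\tau\le\delta^T .
\]
He experiments at least $T$ times, so Lemma~\ref{lem:regret}(ii) gives $\E_B[X]\le Kx^T\le K^{1-1/n}$. Likewise, $\E_B[Y(h')]=\E_B[X_i(h')]\le K$, because $z_i(h')=0$.

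Set $\chi:=\E_B[(W_i(h')-L(h'))^+]$. The regret of the deviation is
\[
\E_B\bigl[1-\delta^\tau+\delta^\tau\bigl(\eta X+\delta W_i(h')\bigr)\bigr],
\]
and it is at least $1-v^i$. Since $L(h')<\ell$,
\[
v^i\ge\delta^T(1-\ell)-\delta^T\bigl(\eta\,\E_B[I]+\eta K^{1-1/n}+\chi\bigr).
\]
The definition of $T$ gives $\delta(\ell/K)^{\rho/n}\le\delta^T\le(\ell/K)^{\rho/n}\le CV^{**}$. By Proposition~\ref{prop:enc},
\begin{equation}\label{eq:guarantee}
v^i\ge V(\ell)-CV^{**}\bigl(K^{-1/n}+\Delta K^{1-1/n}+\chi\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{th:eff}}

Take $\ell=\bar L$. By Proposition~\ref{prop:two}, both players choose $S$ forever in state $B$ once $i$ has done so. Hence $W_i(h')=L(h')$ and $\chi=0$. Since $V(\bar L)\ge(1-C\Delta)V^{**}$ and $\Delta\le\ep$, inequality \eqref{eq:guarantee} gives $v^i\ge(1-C\ep)V^{**}$ for both players. By Lemma~\ref{lem:feas}, $v^1+v^2\le2(1+C\Delta)V^{**}$. This proves the first claim.

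The same two bounds give
\[
\E_B\Bigl[1-\frac{V(\ell_2e^{D^-})^+}{V^{**}}\Bigr]\le C\ep ,
\]
where $D^-:=\max\{-D,0\}$. The function $y\mapsto1-V(\ell_2e^y)/V^{**}$ depends only on $\rho$, and is strictly increasing for $y\ge0$. At $y=0$, it vanishes together with its first derivative, and its second derivative is positive. It is therefore at least $y^2/C$ on $[0,\ln(1/\ell_2)]$. This interval contains $D^-$ by \eqref{eq:low}, and $V(\ell_2e^y)\ge0$ on it. Hence $\E_B[(D^-)^2]\le C\ep$. Theorem~\ref{th:over}(i) gives $\E_B[(D^+)^2]\le C\ep$.\qed

\subsection{Proof of Theorem~\ref{th:many}}

Fix $K$ and $\ell\in[\ell_m/2,\ell_m)$. Let $\xi>0$ and $M<\infty$. By Proposition~\ref{prop:many} and Markov's inequality, $\chi\le\xi+K/M$ in every reasonable SE, once $\Delta$ is small. Thus $\chi\to0$ as $\Delta\to0$, uniformly over equilibria. The first claim follows from \eqref{eq:guarantee} by letting $\Delta\to0$ and then $\ell\uparrow\ell_m$.

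Since $1-\ell_m\ge1-\ell_n$ and $\ell_m/\ell_n\ge n/m$, one has $s_m\ge(n/m)^{\rho/n}$. If $n=2$, then $s_m=1>s_1$. In general, differentiating $\ln V(\ell_k)$ in $k$ gives
\[
\ln\frac{s_m}{s_1}=\frac\rho n\int_1^m\frac{n-k}{k(\rho+k)}\,dk .
\]
For $\rho=n$, the integral equals $\ln\frac{m(n+1)^2}{(n+m)^2}$. It is positive, because
\[
m(n+1)^2-(n+m)^2=(m-1)(n^2-m)>0 .
\]
For $\rho<n$, the integrand is the previous one multiplied by the positive, decreasing function $w(k)=(n+k)/(\rho+k)$. The integrand is positive for $k<n$ and negative for $k>n$, so the integral is at least $w(n)$ times the previous integral. Hence $s_m>s_1$ whenever $r\le n\mu$.\qed

\end{document}
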